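\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\End}{End}
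\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{Bogomolov Pairs on Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semistable sheaves, Bogomolov inequality, Hodge-Riemann pairs, homogeneous bundles}
\subjclass[2020]{14J60, 14M15, 14D20, 17B10}

\begin{abstract}
We determine all inequalities of Bogomolov type on an arbitrary flag manifold $G/P$. For every mobile curve class, the cone generated by the discriminants of semistable sheaves of all ranks is generated by the negatives of squares of degree zero divisors and by the discriminants of finitely many explicit homogeneous bundles. So a Hodge-Riemann pair is a Bogomolov pair exactly when it satisfies a finite list of linear inequalities, read off from the Dynkin diagram. We deduce on which flag manifolds the conjecture of Pavel, Ross and Toma holds, and that on every flag manifold semistable sheaves are bounded for all mobile polarizations.
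\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $d\ge 2$, and take numerical classes
$$\gamma\in \Amp^{d-1}(X)\quad\text{and}\quad \eta\in N^{d-2}(X).$$
Thus $\gamma$ lies in the interior of the movable cone of curves (see Section \ref{sec:setup} for notation). A torsion-free sheaf $E$ of rank $r$ has a slope and a discriminant,
$$\mu_\gamma(E)=\frac{c_1(E)\cdot\gamma}{r},\qquad \Delta(E)=2rc_2(E)-(r-1)c_1(E)^2 .$$
The following notions are due to Pavel, Ross and Toma \cite{PRT}.

\begin{definition}
The pair $(\gamma,\eta)$ is a \emph{Bogomolov pair} if $\Delta(E)\cdot\eta\ge0$ for every $\gamma$-semistable torsion-free sheaf $E$. It is a \emph{Hodge-Riemann pair} if $\eta\in\Amp^{d-2}(X)$ and $\alpha^2\cdot\eta<0$ for every non-zero $\alpha\in N^1(X)$ with $\alpha\cdot\gamma=0$.
\end{definition}

For $h$ ample, $(h^{d-1},h^{d-2})$ has both properties, by Bogomolov's inequality \cite{Bog} and the Hodge index theorem. It is conjectured in \cite[Conjecture 1.4]{PRT} that the second property always implies the first. That paper proves this for threefolds, for complex tori, for Schur polynomials of K\"ahler classes and, under extra hypotheses, for Segre and Chern classes of ample bundles. Earlier work treats products of ample divisors \cite{Langer} and metrics of Hodge-Riemann type \cite{CW}.

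These results are sufficient conditions. The problem behind them is to find \emph{all} Bogomolov pairs on $X$ or, dually, to find the cone in $N^2(X)$ generated by the discriminants of semistable sheaves. We solve this problem for every flag manifold and every $\gamma$.

Let $X=G/P$, with $G$ semisimple and $P$ parabolic. Let $I$ be the Dynkin diagram of $G$, and $I_0\subset I$ that of the Levi factor of $P$. By a \emph{Levi subdiagram} we mean a connected component $J$ of some subset of $I$ containing $I_0$, other than a component of $I$ itself. The simple Lie algebra $\fg_J$ is then a $P$-module, and so defines a homogeneous vector bundle $E_J$ on $X$.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:main:intro}
Let $X=G/P$. Then $(\gamma,\eta)$ is a Bogomolov pair if and only if
\begin{enumerate}
\item $\alpha^2\cdot\eta\le0$ for all $\alpha\in N^1(X)$ with $\alpha\cdot\gamma=0$, and
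\item $\Delta(E_J)\cdot\eta\ge0$ for each Levi subdiagram $J$ such that $E_J$ is $\gamma$-semistable.
\end{enumerate}
\end{theorem}

Condition (2) is a finite list of linear inequalities, and the list is explicit: $E_J$ is semistable exactly when the orthogonal projection of $\gamma$ to the span of $J$ is a non-negative combination of simple roots. No positivity is assumed of $\eta$. In type $A$ the statement is as follows.

\begin{corollary}[= Corollary \ref{cor:typeA}]
On a manifold of partial flags in a vector space, a Hodge-Riemann pair satisfies the Bogomolov inequality for all semistable sheaves if and only if it does so for the semistable subquotients $\cS_j/\cS_i$ of the tautological flag.
\end{corollary}

Already on a Grassmannian this is stronger than the classical inequality. Let $\cS$ and $\cQ$ be the tautological bundles on $\Gr(k,k+l)$, of ranks $k,l\ge2$. If $E$ is semistable and $\Delta(E)=x\,c_2(\cQ)+y\,c_2(\cS)$, then
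\begin{equation}\label{eq:grass}
(k+1)x+(k-1)y\ge0\qquad\text{and}\qquad (l-1)x+(l+1)y\ge0 .
\end{equation}
Among stable reflexive sheaves, equality holds exactly for the Schur functors of $\cS$ and of $\cQ$ respectively (Proposition \ref{prop:equality}).

\begin{center}
*
\end{center}

Theorem \ref{thm:main:intro} measures the difference between the two kinds of pairs. In particular it decides the conjecture for each flag manifold.

\begin{theorem}[= Theorem \ref{thm:conjecture}]
Every Hodge-Riemann pair on $G/P$ is a Bogomolov pair if and only if each connected component of $I$ either has at most two nodes, or has exactly one node outside $I_0$, which is an end node.
\end{theorem}

So the conjecture holds on Lagrangian Grassmannians and on $G_2/B$, for instance. It fails on all Grassmannians other than projective spaces, and on the manifold of complete flags in $\C^n$ for $n\ge4$. Nevertheless there are always enough Bogomolov pairs for the application to moduli that motivates \cite{PRT}.

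\begin{theorem}[= Theorem \ref{thm:bounded}]
Let $X=G/P$ and let $K\subset\Amp^{d-1}(X)$ be any compact set. Then the torsion-free sheaves with given rank and Chern classes that are semistable for some class in $K$ form a bounded set.
\end{theorem}

\begin{center}
*
\end{center}

The proof of Theorem \ref{thm:main:intro} has two independent parts. In one we average a semistable sheaf over a compactification of $G$. This produces homogeneous bundles of large rank which are almost semistable and have almost the same normalized Chern character. The other part is a theorem about representations of a Borel subgroup $B$.

\begin{theorem}[$\subset$ Theorem \ref{thm:modules}]
Let $\gamma$ be a positive combination of the simple roots and let $V$ be a $\gamma$-semistable $B$-module. Then the covariance of the weights of $V$ is a non-negative combination of squares of vectors orthogonal to $\gamma$ and of the Killing forms of those $\fg_J$, with $J\subset I$ connected, that are $\gamma$-semistable.
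\end{theorem}

To prove it we attach to each suitable ordering of the simple roots a finite dimensional version of L\"ubke's computation \cite{Luebke}. This decomposes the covariance, but with coefficients of unknown sign. We then correct the signs by exchanging adjacent roots, in a way reminiscent of lattice basis reduction \cite{LLL}.

The description of homogeneous bundles by quiver representations and moment map equations goes back to \cite{BK,ACGP}. A finite dimensional balanced metric also replaces a Hermitian-Einstein metric in the work of de Borbon and Panov on hyperplane arrangements \cite{dBP}.

\section{Set-up and notation}\label{sec:setup}

\subsection{Semistable sheaves}
We write $N^p(X)$ for the space of real codimension $p$ cycles modulo numerical equivalence, and $\overline{\Eff}^p(X)$ for the pseudoeffective cone. As in \cite{PRT}, $\Amp^p(X)$ is the interior of the dual of $\overline{\Eff}^{d-p}(X)$. Semistable always means torsion-free and slope semistable. Harder-Narasimhan filtrations with respect to $\gamma\in\Amp^{d-1}(X)$ exist and are unique \cite{GKP}.

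If $E$ has rank $r$ and a filtration with torsion-free factors $E_i$ of rank $r_i$, then with $\nu=c_1/\rk$ we have
\begin{equation}\label{eq:Deltafiltration}
\frac{\Delta(E)}{r}=\sum_i\frac{\Delta(E_i)}{r_i}-\sum_i r_i\big(\nu(E_i)-\nu(E)\big)^2 .
\end{equation}

\subsection{Roots}
Let $G$ be a simply connected semisimple complex group, with a maximal torus and a Borel subgroup $T\subset B$. The roots of $B$ are positive, $I$ is the set of simple roots, and $n=|I|$. We denote the connected components of $I$ by $I_1,I_2,\ldots$ and the fundamental weights by $\varpi_a$, $a\in I$.

Let $\fa$ be the real span of the weights, with the inner product $(\ ,\ )$ given by the Killing form. For $x\in\fa$ we write $x\ge0$ (resp.\ $x>0$) if all coefficients of $x$ in the basis $I$ are non-negative (resp.\ positive). Recall that in an irreducible root system a non-zero dominant vector satisfies $x>0$.

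We view elements of $\Sym^2\fa$ as self-adjoint operators on $\fa$, with $x^2$ acting by $y\mapsto(x,y)x$, and we write $q(y,z)=(qy,z)$. For $S\subset I$ and $\gamma\in\fa$ put
\begin{align*}
K_S&=\text{the orthogonal projection onto the span of }S,\\
\cP_\gamma&=\{p\in\Sym^2\fa\mid p\text{ is positive semidefinite and }p\gamma=0\}.
\end{align*}
Thus $\cP_\gamma$ consists of the sums of squares of vectors orthogonal to $\gamma$.

\subsection{Modules}
Modules over $B$, or over a parabolic subgroup, are rational and finite dimensional. If $V$ has weights $\chi_1,\ldots,\chi_r$, repeated according to multiplicity, its \emph{mean} and \emph{covariance} are
$$\bar\chi(V)=\frac1r\sum_i\chi_i,\qquad q_V=\sum_i\big(\chi_i-\bar\chi(V)\big)^2 .$$
If $V$ has a filtration with factors $V_i$ of dimension $r_i$, then
\begin{equation}\label{eq:qfiltration}
q_V=\sum_i q_{V_i}+\sum_i r_i\big(\bar\chi(V_i)-\bar\chi(V)\big)^2 .
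\end{equation}
For $\gamma\in\fa$ we call $V$ \emph{$\gamma$-semistable} if $(\gamma,\bar\chi(W))\ge(\gamma,\bar\chi(V))$ for every non-zero proper submodule $W$, and \emph{$\gamma$-stable} if these inequalities are strict. This is stability for the slope $-(\gamma,\bar\chi)$ in a category of finite length. So Harder-Narasimhan and Jordan-H\"older filtrations exist.

\subsection{Flag manifolds}\label{sec:flag}
Let $P\supset B$ be the parabolic subgroup whose Levi factor has simple roots $I_0$, and let $X=G/P$ have dimension $d\ge2$. Nodes outside $I_0$ are called \emph{marked}. Discarding factors of $G$ that act trivially, we assume that each $I_i$ has a marked node. Let $W_P$ be the group generated by the reflections in $I_0$, and let $\fz=I_0^\perp\subset\fa$. Then
\begin{equation}\label{eq:invariants}
(\Sym^2\fa)^{W_P}=\Sym^2\fz\oplus\bigoplus_J\R K_J,
\end{equation}
where $J$ runs over the components of $I_0$. Borel's presentation of the cohomology ring \cite{Borel} gives
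$$N^1(X)=\fz,\qquad N^2(X)=(\Sym^2\fa)^{W_P}\Big/\sum_i\R K_{I_i}.$$
We write $[q]$ for the class of $q$ in $N^2(X)$. A $P$-module $V$ of dimension $r$ defines the homogeneous bundle $\cV=G\times^PV$, and
\begin{equation}\label{eq:chern}
\nu(\cV)=-\bar\chi(V),\qquad \Delta(\cV)=-r\,[q_V].
\end{equation}

The cone of effective divisors is generated by the $\varpi_a$ with $a$ marked. We identify $N^{d-1}(X)$ with $\fz$ using the inner product. Then
$$\Amp^{d-1}(X)=\{\gamma\in\fz\mid\gamma>0\}.$$
Indeed, $\gamma=\sum g_aa\in\fz$ lies in $\Amp^{d-1}(X)$ if and only if $g_a>0$ for all marked $a$. In that case the equations $(\gamma,a)=0$, $a\in I_0$, show that $\sum_{a\in I_0}g_aa$ is dominant and non-zero on each component of $I_0$. So all $g_a$ are positive.

\section{Semistable Modules over a Borel Subgroup}\label{sec:modules}

In this section all modules are $B$-modules. We start with the basic examples. For $J\subset I$ connected, let $\fg_J$ be the simple subalgebra with simple roots $J$. It is a $B$-module, on which the root subgroups of positive roots outside the span of $J$ act trivially.

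\begin{lemma}\label{lem:gJ}
The covariance of $\fg_J$ is a positive multiple of $K_J$. For any $\gamma\in\fa$, the module $\fg_J$ is $\gamma$-semistable if and only if $K_J\gamma\ge0$.
\end{lemma}
\begin{proof}
The mean is zero. The covariance is supported on the span of $J$ and invariant under the Weyl group of $J$, which gives the first claim.

Let $W$ be a submodule and $a\in J$. Then $W$ is a graded subspace of an $\mathfrak{sl}_2$-module which is stable under the raising operator, so $(a,\bar\chi(W))\ge0$. As $(\gamma,\bar\chi(W))=(K_J\gamma,\bar\chi(W))$, the condition $K_J\gamma\ge0$ is sufficient. It is necessary because the nilradicals of the standard maximal parabolic subalgebras of $\fg_J$ are submodules, and their means are positive multiples of the fundamental weights of $\fg_J$.
\end{proof}

Let $(a_1,\ldots,a_n)$ be an ordering of $I$. Put $S_k=\{a_1,\ldots,a_k\}$, and let $e_1,\ldots,e_n$ be the orthonormal basis of $\fa$ given by the Gram-Schmidt process. Let $\Phi_k$ be the set of positive roots that lie in the span of $S_k$ but not in that of $S_{k-1}$. This set is permuted by the reflections in $S_{k-1}$, and its elements pair positively with $e_k$. Hence
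\begin{equation}\label{eq:block}
\sum_{\beta\in\Phi_k}\beta=m_ke_k\quad\text{with }m_k>0 .
\end{equation}
In particular
\begin{equation}\label{eq:obtuse}
e_k\ge0,\qquad\text{and}\qquad (a_l,e_k)\le0\ \text{ for } l>k .
\end{equation}

\begin{definition}
An ordering is \emph{adapted} to $\gamma$ if $c_k:=(\gamma,e_k)>0$ for all $k$. In this case the \emph{levels} of a module $V$ are the numbers
$$s_k=\frac{q_V(\gamma,e_k)}{c_k},\qquad k=1,\ldots,n .$$
\end{definition}

\begin{lemma}\label{lem:adapted}
Every $\gamma>0$ has an adapted ordering.
\end{lemma}
\begin{proof}
Write $\gamma=\sum g_aa$, and suppose $a_1,\ldots,a_{k-1}$ are chosen, with $k\le n$. The component $\gamma'$ of $\gamma$ orthogonal to $S_{k-1}$ is non-zero, so
$$0<(\gamma',\gamma)=\sum_{a\notin S_{k-1}}g_a(\gamma',a).$$
Choose $a_k$ with $(\gamma',a_k)>0$. Then $c_k>0$.
\end{proof}

\begin{proposition}\label{prop:lubke}
Let $V$ be $\gamma$-semistable, with levels $s_k$ for an ordering adapted to $\gamma$. Then
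$$q_V-\sum_k s_ke_k^2\in\cP_\gamma .$$
\end{proposition}
\begin{proof}
It is enough to show that $q_V$ is the sum of an element of $\cP_\gamma$ and an operator that is diagonal in the basis $(e_k)$. Indeed, applying $q_V$ to $\gamma$ then identifies the diagonal entries with the levels.

By \eqref{eq:qfiltration} for a Jordan-H\"older filtration, we may assume that $V$ is stable. Stability of $V$ and adaptedness of the ordering are open conditions on $\gamma$, and the levels are continuous in $\gamma$. So we may assume that $\gamma$ is rational. After scaling $\gamma$, the numbers $\theta_\chi=(\gamma,\chi-\bar\chi(V))$ are integers for all weights $\chi$ of $V$.

\smallskip\noindent\emph{Step 1. The metric.}
Choose root vectors $x_\beta$ which are orthonormal for the Hermitian form on $\fg$ defined by the compact real form, with
$$(\ad x_\beta)^*=\ad x_{-\beta},\qquad [[x_\delta,x_{-\delta}],x_\beta]=(\delta,\beta)\,x_\beta .$$
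For a positive root $\beta$, let $N_\beta\in\End V$ be the action of $x_\beta$. For $y\in\fa$, let $H(y)$ act on the weight space $V_\chi$ by $(y,\chi-\bar\chi(V))$. Then
$$q_V(y,z)=\tr\big(H(y)H(z)\big),\qquad [H(y),N_\beta]=(y,\beta)N_\beta .$$

The spaces $V_\chi$ and the maps $(c_k/m_k)^{1/2}N_\beta\colon V_\chi\to V_{\chi+\beta}$, for $\beta\in\Phi_k$, form a quiver representation. Its subrepresentations are the submodules of $V$, so it is $\theta$-stable in the sense of King. By \cite[Proposition 6.5]{King}, a $\theta$-stable representation $(\phi_u)$ has Hermitian metrics for which $\sum_u[\phi_u,\phi_u^*]$ acts at each vertex $\chi$ by $\theta_\chi$. Give $V$ the orthogonal sum of these metrics, and define self-adjoint operators
$$M_k=\frac1{m_k}\sum_{\beta\in\Phi_k}[N_\beta,N_\beta^*],\qquad A_k=H(e_k)-M_k .$$
King's equation reads $\sum_kc_kM_k=H(\gamma)$, that is,
\begin{equation}\label{eq:moment}
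\sum_kc_kA_k=0 .
\end{equation}
We also note that, for the Hilbert-Schmidt norm,
\begin{equation}\label{eq:weighttrace}
\tr\big(H(y)[N_\beta,N_\beta^*]\big)=(y,\beta)\,\|N_\beta\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2. We have $\varepsilon_{jk}:=-\tr(A_jM_k)\ge0$ for $j<k$.}
Let $\fn_k$ be the span of the $x_\beta$ with $\beta\in\Phi_k$, and let $N\in\Hom(\fn_k,\End V)$ be the map $x_\beta\mapsto N_\beta$. Fix $\delta\in\Phi_j$. The space $\fn_k$ is stable under $\ad x_{\pm\delta}$. Consider the operator on $\Hom(\fn_k,\End V)$ given by
$$Df=\ad(N_\delta)\circ f-f\circ\ad(x_\delta).$$
Its adjoint is $D^*f=\ad(N_\delta^*)\circ f-f\circ\ad(x_{-\delta})$, and so
$$[D,D^*]f=\ad([N_\delta,N_\delta^*])\circ f-f\circ\ad([x_\delta,x_{-\delta}]).$$
Since $V$ is a representation, $DN=0$. Using \eqref{eq:weighttrace} we obtain
\begin{align*}
0\le\|D^*N\|^2=\langle[D,D^*]N,N\rangle
&=\sum_{\beta\in\Phi_k}\Big(\tr\big([N_\delta,N_\delta^*][N_\beta,N_\beta^*]\big)-(\delta,\beta)\|N_\beta\|^2\Big)\\
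&=m_k\tr\Big(\big([N_\delta,N_\delta^*]-H(\delta)\big)M_k\Big).
\end{align*}
Now sum over $\delta\in\Phi_j$. By \eqref{eq:block} the result is $0\le -m_jm_k\tr(A_jM_k)$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $j<k$. As $e_k$ is orthogonal to $\Phi_j$, equation \eqref{eq:weighttrace} gives $\tr(M_jH(e_k))=0$. Therefore
$$\tr(A_jA_k)=\tr\big(A_jH(e_k)\big)+\varepsilon_{jk}=q_V(e_j,e_k)+\varepsilon_{jk}.$$
Let $p_0$ be the operator with matrix $(\tr(A_jA_k))$ in the basis $(e_k)$. This is a Gram matrix, and $p_0\gamma=0$ by \eqref{eq:moment}, so $p_0\in\cP_\gamma$. By Step 2 we also have
$$p_1:=\sum_{j<k}\frac{\varepsilon_{jk}}{c_jc_k}(c_ke_j-c_je_k)^2\in\cP_\gamma .$$
The off-diagonal entries of $p_1$ are the $-\varepsilon_{jk}$. Hence $q_V-p_0-p_1$ is diagonal.
\end{proof}

With $s_{n+1}=0$ we have $\sum s_ke_k^2=\sum(s_k-s_{k+1})K_{S_k}$. So we look for an adapted ordering whose levels are non-increasing. Exchanging two adjacent roots can destroy adaptedness. The point of the next lemma is that this never happens when the exchange is needed.

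\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $V$ be $\gamma$-semistable, and suppose that $s_k<s_{k+1}$ for some adapted ordering and some $k<n$. Then the ordering obtained by exchanging $a_k$ and $a_{k+1}$ is adapted to $\gamma$. Its levels satisfy $s'_j=s_j$ for $j<k$, and $s'_k>s_k$.
\end{lemma}
\begin{proof}
The exchange alters only $e_k$ and $e_{k+1}$. By \eqref{eq:obtuse} there is a $\phi\in[0,\pi/2)$ such that they are replaced by
$$e'_k=-\sin\phi\;e_k+\cos\phi\;e_{k+1},\qquad e'_{k+1}=\cos\phi\;e_k+\sin\phi\;e_{k+1}.$$
Put $c'_j=(\gamma,e'_j)$. Clearly $c'_{k+1}>0$. If $c'_k>0$ then the new ordering is adapted, and
$$s'_k=\frac{s_{k+1}c_{k+1}\cos\phi-s_kc_k\sin\phi}{c_k'}=s_k+\frac{(s_{k+1}-s_k)c_{k+1}\cos\phi}{c'_k}>s_k .$$

So assume that $c'_k\le0$, and put $v=c_ke_{k+1}-c_{k+1}e_k$. Then $(\gamma,v)=0$ and
$$q_V(\gamma,v)=(s_{k+1}-s_k)c_kc_{k+1}>0 .$$
We will reach a contradiction by showing that $q_V(\gamma,v)\le0$. Fix $t>0$ slightly smaller than $c_k/c_{k+1}$ and let $\tilde\gamma=\gamma+tv$. Then $(\tilde\gamma,e_k)$ is positive and small, while $(\tilde\gamma,e_{k+1})>c_{k+1}$. So both orderings are adapted to $\tilde\gamma$.

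\smallskip\noindent\emph{Claim. Every $\tilde\gamma$-semistable module $W$ satisfies $q_W(\gamma,v)\le0$.}

Let $u_j$ and $u'_j$ be the levels of $W$ with respect to $\tilde\gamma$ for the two orderings. Any $p\in\cP_{\tilde\gamma}$ has $p(\gamma,v)=-t\,p(v,v)\le0$. Apply Proposition \ref{prop:lubke} to each ordering. As $v$ lies in the plane spanned by $e_k,e_{k+1}$ and is orthogonal to $\gamma$, we get
\begin{align*}
q_W(\gamma,v)&\le(u_k-u_{k+1})\,c_k\,(v,e_k),\\
q_W(\gamma,v)&\le(u'_k-u'_{k+1})\,c'_k\,(v,e'_k).
\end{align*}
Here $c_k(v,e_k)<0$. Also $c'_k(v,e'_k)\le0$, since $(v,e'_k)=c_k\cos\phi+c_{k+1}\sin\phi>0$. So it suffices to show that $u_k-u_{k+1}$ and $u'_k-u'_{k+1}$ are not both negative.

Project $q_W\tilde\gamma$ and $\tilde\gamma$ to the above plane. The determinant of the two projections has the sign of $u_k-u_{k+1}$ in the basis $(e_k,e_{k+1})$, and the sign of $u'_k-u'_{k+1}$ in the basis $(e'_k,e'_{k+1})$. These bases have opposite orientations, which proves the claim.

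\smallskip
Now let $V_1,\ldots,V_l$ be the Harder-Narasimhan factors of $V$ with respect to $\tilde\gamma$, where $V_1$ is the submodule. Put $r_i=\dim V_i$ and $\xi_i=\bar\chi(V_i)-\bar\chi(V)$. The numbers $(\tilde\gamma,\xi_i)$ increase with $i$. Since $V$ is $\gamma$-semistable, the partial sums $\sum_{i\le j}r_i(\gamma,\xi_i)$ are non-negative, and the last one is zero. Summation by parts gives $\sum_ir_i(\gamma,\xi_i)(\tilde\gamma,\xi_i)\le0$. Therefore
$$t\sum_ir_i(\gamma,\xi_i)(v,\xi_i)=\sum_ir_i(\gamma,\xi_i)(\tilde\gamma,\xi_i)-\sum_ir_i(\gamma,\xi_i)^2\le0 .$$
Together with the claim and \eqref{eq:qfiltration}, this shows that $q_V(\gamma,v)\le0$.
\end{proof}

\begin{theorem}\label{thm:modules}
Let $\gamma>0$ and let $V$ be a $\gamma$-semistable $B$-module. Then there is an adapted ordering whose levels satisfy $s_1\ge\cdots\ge s_n\ge s_{n+1}:=0$. For this ordering,
\begin{equation}\label{eq:decomposition}
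q_V=\sum_{k=1}^n(s_k-s_{k+1})K_{S_k}+p\quad\text{with }p\in\cP_\gamma,
\end{equation}
and $K_J\gamma\ge0$ for every connected component $J$ of every $S_k$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:adapted} adapted orderings exist. Choose one for which $(s_1,\ldots,s_n)$ is lexicographically maximal. By Lemma \ref{lem:exchange} its levels are non-increasing.

The vector $e_n$ is a positive multiple of $\varpi_{a_n}$. So for every real $t$ the sum $V_{\ge t}$ of the weight spaces with $(\chi,e_n)\ge t$ is a submodule. Semistability gives
$$s_nc_n=q_V(\gamma,e_n)=\int_{\R}\ \sum_{\chi\text{ in }V_{\ge t}}(\gamma,\chi-\bar\chi(V))\,dt\ge0 .$$
Equation \eqref{eq:decomposition} is now Proposition \ref{prop:lubke}. Finally $K_{S_k}\gamma=\sum_{j\le k}c_je_j\ge0$ by \eqref{eq:obtuse}, and $K_{S_k}$ is the sum of the $K_J$ over the components $J$ of $S_k$.
\end{proof}

\section{Homogeneous Bundles}\label{sec:homogeneous}

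From now on $X=G/P$ and $\gamma\in\Amp^{d-1}(X)$. By Section \ref{sec:flag}, $\gamma\in\fz$ and $\gamma>0$.

\begin{lemma}\label{lem:BversusP}
Let $V$ be a $P$-module. The bundle $G\times^PV$ is $\gamma$-semistable if and only if $V$ is $\gamma$-semistable as a $B$-module.
\end{lemma}
\begin{proof}
The Harder-Narasimhan filtration of the bundle is $G$-invariant, so it is given by $P$-submodules. By \eqref{eq:chern}, the bundle is therefore semistable if and only if $V$ is semistable as a $P$-module. This is certainly so if $V$ is semistable over $B$.

For the converse let $R\subset B$ be the solvable radical of $P$. As $\gamma\in\fz$, the number $(\gamma,\chi)$ depends only on the restriction of $\chi$ to $T\cap R$. So the slope of an $R$-submodule $W$ is defined, and it depends only on $\dim W$ and on the character $\det W$ of $R$. The connected group $P$ normalizes $R$ and fixes its characters. Hence $P$ preserves the Harder-Narasimhan filtration of $V$ as an $R$-module. Thus if $V$ is semistable over $P$, it is semistable over $R$, and so over $B$.
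\end{proof}

A connected set $J\subset I$, different from the $I_i$, is a Levi subdiagram exactly when each root in $I_0$ belongs to $J$ or is orthogonal to $J$. In this case $\fg_J$ is an ideal in the Levi algebra of $J\cup I_0$, so its $B$-module structure extends to $P$. This defines the bundle $E_J$. By Lemmas \ref{lem:gJ} and \ref{lem:BversusP},
\begin{equation}\label{eq:EJ}
\Delta(E_J)\in\R_{>0}\cdot(-[K_J]),\qquad E_J\text{ is $\gamma$-semistable}\iff K_J\gamma\ge0 .
\end{equation}
In particular $E_J$ is always semistable when $J$ is a component of $I_0$.

\begin{definition}
Let $\cC_\gamma\subset N^2(X)$ be the convex cone generated by
\begin{enumerate}
\item the classes $-\alpha^2$, for $\alpha\in N^1(X)$ of norm one with $\alpha\cdot\gamma=0$, and
\item the classes $\Delta(E_J)$, for Levi subdiagrams $J$ with $K_J\gamma\ge0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:homogeneous}
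If $\cV$ is a $\gamma$-semistable homogeneous bundle on $X$, then $\Delta(\cV)\in\cC_\gamma$.
\end{proposition}
\begin{proof}
Let $V$ be the corresponding $P$-module. By Lemma \ref{lem:BversusP} we may apply Theorem \ref{thm:modules} to it. We check that the resulting decomposition \eqref{eq:decomposition} is $W_P$-invariant.

Let $a_l\in I_0$ and write $a_l=\sum_{j\le l}y_je_j$. By \eqref{eq:obtuse}, $y_j\le0$ for $j<l$. Both $\gamma$ and $q_V$ are $W_P$-invariant, so $a_l$ is orthogonal to $\gamma=\sum c_je_j$ and to $q_V\gamma=\sum s_jc_je_j$. Hence
$$\sum_{j<l}y_jc_j(s_j-s_l)=0 .$$
No term is positive, so $y_j=0$ whenever $s_j>s_l$. It follows that if $s_k>s_{k+1}$, then each root in $I_0$ belongs to $S_k$ or is orthogonal to it. So each component $J$ of such an $S_k$ is either one of the $I_i$, in which case $[K_J]=0$, or a Levi subdiagram with $K_J\gamma\ge0$.

The sum in \eqref{eq:decomposition} is therefore $W_P$-invariant, and so is $p$. By \eqref{eq:invariants}, $p$ is a non-negative combination of squares of vectors in $\fz\cap\gamma^\perp$ and of the $K_J$ for the components $J$ of $I_0$. We conclude by \eqref{eq:chern} and \eqref{eq:EJ}.
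\end{proof}

To pass to limits we need to know that $\cC_\gamma$ is closed and contains no line. Given an ordering of $I$, consider the linear function on $\Sym^2\fa$ defined by
\begin{equation}\label{eq:phi}
\varphi_\gamma(q)=q(\gamma,\gamma)-\sum_k(\gamma,e_k)^2\,q(e_k,e_k).
\end{equation}
It vanishes on each $e_k^2$, and hence on each $K_{I_i}$. It is non-positive on $\cP_\gamma$. If the ordering is adapted, then it is negative on $\cP_\gamma\setminus\{0\}$, and Lemma \ref{lem:gJ} and Proposition \ref{prop:lubke} give
\begin{equation}\label{eq:phiK}
\varphi_\gamma(K_J)\le0\quad\text{for all connected }J\text{ with }K_J\gamma\ge0 .
\end{equation}
These remarks do not use that $\gamma\in\fz$.

\begin{lemma}\label{lem:salient}
The cone $\cC_\gamma$ is closed and contains no line. The interior of its dual cone is non-empty, and consists of the classes $\eta$ that are positive on all the generators of $\cC_\gamma$.
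\end{lemma}
\begin{proof}
The generators form a compact set, so it suffices to show that $0$ is not in their convex hull. Suppose that
$$\sum_Jt_JK_J+p=\sum_i\tau_iK_{I_i},$$
where $J$ runs over the Levi subdiagrams with $K_J\gamma\ge0$, $t_J\ge0$, $p\in\cP_\gamma$ and $\tau_i\in\R$. Applying $\varphi_\gamma$ for an adapted ordering shows that $p=0$.

Now fix $a\in I_i$. Evaluating both sides on $(a,a)$ and on $(\varpi_a,\varpi_a)$ gives
$$\sum_{J\ni a}t_J\le\tau_i,\qquad \sum_{J\ni a}t_J|K_J\varpi_a|^2=\tau_i|\varpi_a|^2 .$$
Every root of $I_i$ occurs in $\varpi_a$ and $J\ne I_i$, so $|K_J\varpi_a|<|\varpi_a|$. Hence $t_J=0$ for all $J$ containing $a$. As $a$ was arbitrary, all $t_J$ vanish.
\end{proof}

\section{Arbitrary Sheaves}\label{sec:sheaves}

\begin{proposition}[Averaging]\label{prop:averaging}
Let $E$ be a $\gamma$-semistable sheaf on $X$. There are a constant $C$ and homogeneous bundles $\cV_k$, for $k\gg0$, such that
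\begin{enumerate}
\item all Harder-Narasimhan slopes of $\cV_k$ lie in $[\mu_\gamma(E)-C,\ \mu_\gamma(E)]$, and
\item $\ch(\cV_k)/\rk(\cV_k)\to\ch(E)/\rk(E)$ in $N^*(X)$ as $k\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a faithful representation $U$ of $G$, and let $Y$ be the closure of $G$ in $\P(\End U\oplus\C)$. Left multiplication acts on $Y$ and on $L=\cO_Y(1)$. We let $G$ act diagonally on $Y\times X$, and write $j\colon G\times X\to Y\times X$ for the open immersion.

The smooth map $f\colon G\times X\to X$, $(g,x)\mapsto g^{-1}x$, is $G$-invariant. So $f^*E$ is a torsion-free equivariant sheaf. It is flat over $G$, and its fibre over $g$ is the translate $g_*E$. As $G$ is connected, these translates are semistable and have the same Chern character as $E$.

Choose a homogeneous line bundle $M$ and a surjection $M^{\oplus m}\to E$. The linearization of $M$ gives an equivariant isomorphism $\pr_X^*M\cong f^*M$ on $G\times X$. Let $\cE$ be the image of the resulting map
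$$\pr_X^*M^{\oplus m}\longrightarrow j_*f^*E$$
on $Y\times X$. It is a coherent, torsion-free and equivariant extension of $f^*E$. Put
$$\cV_k=\pr_{X*}(\cE\otimes\pr_Y^*L^k).$$
This is an equivariant coherent sheaf on $G/P$, hence a homogeneous bundle. For $k\gg0$ the higher direct images vanish, and $\cV_k$ is a quotient of $H^0(Y,L^k)\otimes M^{\oplus m}$. So its Harder-Narasimhan slopes are at least $\mu_\gamma(M)$.

Restriction to $\{g\}\times X$ gives a map $\cV_k\to g_*E$ for each $g\in G$. A local section killed by all these maps is a section of $\cE\otimes\pr_Y^*L^k$ that vanishes on a dense open set, so it is zero. The kernels of the maps are saturated, so finitely many of them already have zero intersection. Thus $\cV_k$ embeds in a finite direct sum of translates of $E$. This proves (1).

Let $F$ be a vector bundle on $X$, and let $N=\dim G$. The class of $R\pr_{Y*}(\cE\otimes\pr_X^*F)$ has generic rank $\chi(X,E\otimes F)$. Computing the Euler characteristic of $\cE\otimes\pr_X^*F\otimes\pr_Y^*L^k$ through each of the two projections gives
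$$\chi(X,\cV_k\otimes F)=\chi(X,E\otimes F)\,\frac{\deg Y}{N!}\,k^N+O(k^{N-1}).$$
The classes $\ch(F)$ span $N^*(X)$, so (2) follows from the Hirzebruch-Riemann-Roch theorem.
\end{proof}

The next lemma is immediate for rational $\gamma$, by taking direct sums of line bundles.

\begin{lemma}\label{lem:squares}
Let $\alpha\in N^1(X)$ be non-zero, with $\alpha\cdot\gamma=0$. For $m\gg0$ there are $\gamma$-stable sheaves $E_m$ with $\Delta(E_m)=-4m^2\alpha^2+O(m)$.
\end{lemma}
\begin{proof}
Choose line bundles $L_m$ with class $\lambda_m=m\alpha+O(1)$. Choose a smooth irreducible divisor $D$ with $D\cdot\gamma>2|\lambda_m\cdot\gamma|$ for all $m$. Let $H_m$ be a line bundle with class $O(m)$ such that $H_m\otimes L_m^{\pm1}$ are very ample. General sections give a map
$$L_m\oplus L_m^{-1}\to H_m|_D$$
which is non-zero on each summand and surjective outside codimension two in $D$. Its kernel $E_m$ has slope $-D\cdot\gamma/2$ and the required discriminant.

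Let $F\subset E_m$ have rank one. If $F$ lies in one of the summands, then it lies in $L_m^{\pm1}(-D)$, so $\mu_\gamma(F)<\mu_\gamma(E_m)$. Otherwise both classes $\pm\lambda_m-c_1(F)$ are effective. There is an $\epsilon>0$ such that $z\cdot\gamma\ge\epsilon|z|$ for all effective divisor classes $z$. Adding the two inequalities gives $\mu_\gamma(F)\le-\epsilon|\lambda_m|$. So $E_m$ is stable for $m\gg0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X=G/P$ and $\gamma\in\Amp^{d-1}(X)$. The closed convex cone generated by the discriminants of $\gamma$-semistable sheaves is $\cC_\gamma$. Equivalently, for $\eta\in N^{d-2}(X)$, the pair $(\gamma,\eta)$ is a Bogomolov pair if and only if
\begin{enumerate}
\item $\alpha^2\cdot\eta\le0$ for all $\alpha\in N^1(X)$ with $\alpha\cdot\gamma=0$, and
\item $\Delta(E_J)\cdot\eta\ge0$ for each Levi subdiagram $J$ with $K_J\gamma\ge0$.
\end{enumerate}
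\end{theorem}
\begin{proof}
By \eqref{eq:EJ} and Lemma \ref{lem:squares}, the closed cone of discriminants contains $\cC_\gamma$.

Conversely let $E$ be semistable of slope $\mu$. By Lemma \ref{lem:salient} it is enough to show that $\Delta(E)\cdot\eta\ge0$ for every $\eta$ in the interior of the dual of $\cC_\gamma$. For such an $\eta$ the form $\alpha^2\cdot\eta$ is negative definite on the hyperplane $\alpha\cdot\gamma=0$. So there is an $A\ge0$ with
$$\alpha^2\cdot\eta\le A\,(\alpha\cdot\gamma)^2\quad\text{for all }\alpha\in N^1(X).$$

Take $\cV_k$ as in Proposition \ref{prop:averaging}. Its Harder-Narasimhan factors are semistable homogeneous bundles, say of slopes $\mu_i$ and ranks $w_i\rk(\cV_k)$. By Proposition \ref{prop:homogeneous} their discriminants pair non-negatively with $\eta$. The weighted mean of the $\mu_i$ is $\mu_\gamma(\cV_k)$, and $0\le\mu-\mu_i\le C$. So \eqref{eq:Deltafiltration} gives
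\begin{align*}
-\frac{\Delta(\cV_k)\cdot\eta}{\rk(\cV_k)^2}&\le A\sum_iw_i\big(\mu_i-\mu_\gamma(\cV_k)\big)^2\\
&\le A\sum_iw_i(\mu-\mu_i)^2\le AC\big(\mu-\mu_\gamma(\cV_k)\big).
\end{align*}
As $k\to\infty$ the left side tends to $-\Delta(E)\cdot\eta/\rk(E)^2$, and the right side tends to zero.
\end{proof}

\begin{remark}\label{rem:effective}
The ideal sheaf of a codimension two subvariety $Z$ is stable and has discriminant $2[Z]$. So $\overline{\Eff}^2(X)\subset\cC_\gamma$. By Lemma \ref{lem:salient} it follows that whenever $\eta$ is in the interior of the dual of $\cC_\gamma$, the pair $(\gamma,\eta)$ is both a Hodge-Riemann and a Bogomolov pair.
\end{remark}

\section{Examples and the Case of Equality}

\begin{corollary}\label{cor:typeA}
Let $X$ be a manifold of partial flags in a vector space, with tautological bundles $0=\cS_0\subset\cS_1\subset\cdots\subset\cS_m$. A Hodge-Riemann pair $(\gamma,\eta)$ is a Bogomolov pair if and only if $\Delta(\cS_j/\cS_i)\cdot\eta\ge0$ for all $i<j$ such that $\cS_j/\cS_i$ is $\gamma$-semistable.
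\end{corollary}
\begin{proof}
The Levi subdiagrams $J$ correspond to the subquotients $\cS_j/\cS_i\ne\cS_m$ of rank at least two. The fibre of such a subquotient is a twist of the standard representation of $\fg_J$. Its covariance is a positive multiple of $K_J$. After subtracting the mean, the means of its non-zero proper $B$-submodules are positive multiples of the fundamental weights of $\fg_J$. So it is semistable if and only if $K_J\gamma\ge0$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:picardone}
Suppose $X=G/P$ has Picard number one. Then the classes $\Delta(E_J)$, for $J$ a component of $I_0$, form a basis of $N^2(X)$. The discriminant of every semistable sheaf has non-negative coordinates in this basis, and these inequalities are optimal.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:invariants}, as $\dim\fz=1$. The only Levi subdiagrams are the components of $I_0$, so the rest is Theorem \ref{thm:main}.
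\end{proof}

On $X=\Gr(k,k+l)$ with $k,l\ge2$ the cone is therefore generated by
$$\Delta(\cS)=(k+1)c_2(\cS)-(k-1)c_2(\cQ),\qquad \Delta(\cQ)=(l+1)c_2(\cQ)-(l-1)c_2(\cS),$$
which gives \eqref{eq:grass}. Here we can also describe the sheaves on the boundary.

\begin{proposition}\label{prop:equality}
Let $E$ be a stable reflexive sheaf on $\Gr(k,k+l)$, where $k,l\ge2$. Then $\Delta(E)\in\R\,\Delta(\cS)$ if and only if $E$ is associated with $\cS$ through an irreducible representation of $\mathrm{GL}_k$. The same holds for $\cQ$ and $\mathrm{GL}_l$.
\end{proposition}
\begin{proof}
By symmetry we consider only $\cS$. The ``if'' part follows from \eqref{eq:chern}.

Let $Y=\P(\Hom(\C^k,\C^{k+l}))$ and let $Y^\circ$ be the open set of injective maps. Its complement has codimension $l+1\ge3$. Taking images gives a principal $\mathrm{PGL}_k$-bundle $\pi\colon Y^\circ\to X$ with $\pi^*\cS\cong\cO(-1)^{\oplus k}$. In particular $\pi^*\Delta(\cS)=0$.

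Suppose $\Delta(E)\in\R\,\Delta(\cS)$, and let $F$ be the reflexive extension of $\pi^*E$ to $Y$. Then $\Delta(F)=0$. Also $F$ is semistable, because its Harder-Narasimhan filtration is $\mathrm{PGL}_k$-invariant and so descends to $X$. Thus $\mathcal{E}nd(F)$ is reflexive and semistable, with $c_1=c_2=0$. Such a sheaf is an iterated extension of unitary flat bundles \cite[Theorem 2]{Simpson}, and so it is trivial on projective space. The global endomorphisms of $F$ therefore form a full matrix algebra, and $F\cong W\otimes\cO(m)$ for some $m$, with $W=H^0(Y,F(-m))$. This isomorphism is $\mathrm{GL}_k$-equivariant. So $E$ is the bundle associated with $\cS$ through $W$, and $W$ is irreducible since $E$ is stable.
\end{proof}

\begin{remark}
Let $\eta$ be the class with $c_2(\cQ)\cdot\eta=k+1$ and $c_2(\cS)\cdot\eta=k-1$. Then $(h^{d-1},\eta)$ is both a Hodge-Riemann and a Bogomolov pair. The stable bundle $\cS$ has $\Delta(\cS)\cdot\eta=0$ but is not projectively flat. So question (Q) of \cite[Remark 4.18]{PRT} has a negative answer for this pair, and Proposition \ref{prop:equality} says what holds in its place.
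\end{remark}

\section{When Hodge-Riemann Pairs are Bogomolov Pairs}

\begin{theorem}\label{thm:conjecture}
Every Hodge-Riemann pair on $X=G/P$ is a Bogomolov pair if and only if each connected component of $I$ either has at most two nodes, or has exactly one marked node, which is an end node.
\end{theorem}
\begin{proof}
If the condition holds, then every Levi subdiagram has the form $J=I_i\setminus\{a\}$ with $a$ marked. Then $-[K_J]=[K_{I_i}-K_J]$ is a positive multiple of the effective class $\varpi_a^2$. So every $\eta\in\Amp^{d-2}(X)$ satisfies condition (2) of Theorem \ref{thm:main}.

Now suppose the condition fails for the component $I_1$. If $I_1$ meets $I_0$, let $J$ be a component of $I_0\cap I_1$. Otherwise let $J$ be a single node of $I_1$. In either case $J$ is a Levi subdiagram and $|I_1\setminus J|\ge2$.

\smallskip\noindent\emph{Step 1. The class $\Delta(E_J)$ is not pseudoeffective.}
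Pseudoeffective classes on a homogeneous space are nef, so it is enough to find a surface on which $\Delta(E_J)$ is negative. Up to a positive factor this class is $-\sum\beta^2$, summed over the positive roots $\beta$ of $\fg_J$. Note that all nodes outside $J$ and adjacent to it are marked. For $a,b\in I_1\setminus J$, let $Z\subset X$ be the orbit of the base point under the rank two subgroup with simple roots $a,b$.

Suppose that some node of $I_1\setminus J$ is not adjacent to $J$. Then we can choose $a$ adjacent to $J$, and $b$ adjacent to $a$ but not to $J$. The roots $\beta$ restrict on $Z$ to multiples of $\varpi_a$, not all zero. As $\varpi_a^2$ is a non-zero effective class on $Z$, the class $\Delta(E_J)$ is negative on a complete intersection surface in $Z$.

Otherwise choose any two nodes $a,b$ of $I_1\setminus J$. Both are adjacent to $J$, and they are not adjacent to each other because $I_1$ is a tree. So $Z=\P^1\times\P^1$. We have $(\beta,a)\le0$ and $(\beta,b)\le0$ for all $\beta$, and both inequalities are strict for the highest root of $\fg_J$. Hence $\Delta(E_J)\cdot Z<0$.

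\smallskip\noindent\emph{Step 2. Construction of the pair.}
Let $\gamma$ be the sum of the $\varpi_a$ over the marked nodes. It is dominant, so $K_{J'}\gamma\ge0$ for all connected $J'$. Let $\cC'\subset\cC_\gamma$ be the convex cone generated by $\overline{\Eff}^2(X)$ and the classes $-\alpha^2$ with $\alpha\cdot\gamma=0$. By Lemma \ref{lem:salient} it is closed and contains no line. The interior of its dual consists of the $\eta$ for which $(\gamma,\eta)$ is a Hodge-Riemann pair. Since $E_J$ is semistable, it remains to show that $-[K_J]\notin\cC'$.

Order $I$ so that $I_0$ comes first, followed by $J$ if $J\not\subset I_0$. Then $K_J$ is a sum of some of the $e_k^2$, so the function \eqref{eq:phi} satisfies $\varphi_\gamma(K_J)=0$. Every ordering is adapted to a strictly dominant vector. Approximating $\gamma$ by such vectors, \eqref{eq:phiK} shows that $\varphi_\gamma(K_{J'})\le0$ for all connected $J'$. So $\varphi_\gamma$ induces a linear function on $N^2(X)$ which is non-negative on $\cC_\gamma$.

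The $e_k$ with $k>|I_0|$ span $\fz$ and have $(\gamma,e_k)>0$. Hence this function is positive on $-\alpha^2$ for every non-zero $\alpha\in N^1(X)$ with $\alpha\cdot\gamma=0$. As it vanishes on $-[K_J]$, no such term can occur in an expression of $-[K_J]$ as an element of $\cC'$. So if $-[K_J]$ were in $\cC'$ it would be pseudoeffective, contrary to Step 1.
\end{proof}

\section{Boundedness of Semistable Sheaves}

We use the following case of \cite[Theorem 8.4]{PRT}. Let $\Gamma$ be a compact and path-connected set of pairs that are both Hodge-Riemann and Bogomolov, and suppose that one of them has first entry $h^{d-1}$ with $h$ ample. Then the sheaves with given rank and Chern classes that are semistable for the first entry of some pair in $\Gamma$ form a bounded set.

\begin{theorem}\label{thm:bounded}
Let $X=G/P$ and let $K\subset\Amp^{d-1}(X)$ be compact. Then the torsion-free sheaves with given rank and Chern classes that are semistable for some class in $K$ form a bounded set.
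\end{theorem}
\begin{proof}
Enlarging $K$, we may assume that it is convex and contains $h^{d-1}$ for an ample divisor $h$. Let $\Omega$ be the set of pairs $(\gamma,\eta)$ with $\gamma\in\Amp^{d-1}(X)$ and $\eta$ in the interior of the dual of $\cC_\gamma$. By Lemma \ref{lem:salient} its fibres over $\Amp^{d-1}(X)$ are non-empty and convex. The same lemma shows that $\Omega$ is open, since negative definiteness on $\gamma^\perp$ is an open condition and $K_J\gamma\ge0$ is a closed one.

A partition of unity therefore gives a continuous map $\gamma\mapsto\eta(\gamma)$ whose graph lies in $\Omega$. By Remark \ref{rem:effective}, the result quoted above applies to the graph $\Gamma$ of this map over $K$.
\end{proof}

\begin{remark}
This is the boundedness hypothesis under which M\'egy, Pavel and Toma \cite{MPT} construct their moduli spaces and chamber structures. For torsion-free sheaves on a flag manifold, their results thus apply on the whole of $\Amp^{d-1}(X)$.
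\end{remark}

\end{document}
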